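\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Simple connectivity of tropical moduli spaces]{Simple connectivity of tropical moduli spaces by lifting simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Allcock, Corey, and Payne that the moduli space $\Delta_{g,n}$ of stable tropical curves of unit volume is simply connected unless $(g,n)$ is $(0,4)$ or $(0,5)$. In positive genus we write down a section of the universal cover, using only the definition of $\Delta_{g,n}$ and the lifting property of covering spaces. A short induction handles genus zero.
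\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the fundamental group of the space $\Delta_{g,n}$ of stable tropical curves of genus $g$, with $n$ marked points and total edge length $1$. This space is the boundary complex of the Deligne--Mumford compactification of $\mathcal{M}_{g,n}$, and its rational homology computes the top weight cohomology of $\mathcal{M}_{g,n}$ \cite{CGP1, CGP2}. It is glued from simplices $\sigma(G)$, one for each stable graph $G$, and the vertices of $\sigma(G)$ are the edges of $G$; the construction is reviewed in Section~\ref{sec:structure}. We assume throughout that $3g-3+n>0$, so that $\Delta_{g,n}$ is nonempty.

Our aim is an elementary proof of the following result of Allcock, Corey, and Payne \cite[Theorems~1.1 and~1.4]{ACP}.

\begin{theorem}\label{thm:main}
If $(g,n)$ is neither $(0,4)$ nor $(0,5)$, then $\Delta_{g,n}$ is simply connected.
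\end{theorem}

\noindent This includes the unmarked spaces $\Delta_g=\Delta_{g,0}$, for all $g\geq 2$.

\smallskip

In Section~\ref{sec:lifting} we prove the theorem for $g\geq1$, by showing that the universal cover has a section. All nonseparating edges of all graphs map to one point $x$ of $\Delta_{g,n}$, and the segment in $\sigma(G)$ between two such edges is folded in half. Hence a simplex with a nonseparating edge has a preferred lift, which sends every nonseparating edge to a fixed point over $x$. Trading vertex weights for loops supplies every graph with a nonseparating edge, and the preferred lifts then agree on common faces. Section~\ref{sec:trees} treats $g=0$.

\begin{remark}\label{rem:earlier}
For $g\geq 1$, the proof in \cite{ACP} shows that $\pi_1$ is generated by loops in the $1$-skeleton, and then places the $1$-skeleton in a contractible subcomplex. The second step rests on the contractibility of the closure of the locus of curves with bridges \cite[Theorem~1.1]{CGP2}, which comes from a theory of collapses for symmetric $\Delta$-complexes, and on the contractibility of the quotient of a sphere by a finite orthogonal group containing a reflection. Kannan, Li, Serpente, and Yun \cite{KLSY} adapt this proof to tropical Hassett spaces; they also report an inductive van Kampen argument for those spaces in the first version of their preprint. Another proof, due to Putman and sketched in \cite[Remark~6.2]{ACP}, presents $\Delta_g$ as a quotient of the curve complex. It uses the simple connectivity of that complex \cite{Harer}, the generation of the mapping class group by Dehn twists, and Armstrong's theorem on orbit spaces \cite{Armstrong}.

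None of these results is needed below, nor is any analysis of how cells are attached. The contractible subcomplexes do carry further information, and are used in \cite{ACP} for separate theorems on $\Delta_3$ and $\Delta_4$, which we do not revisit.
\end{remark}

\begin{remark}\label{rem:credit}
The individual ingredients of our argument are familiar. The list of graphs with two edges and the symmetry exchanging parallel edges both appear in \cite[Section~6]{ACP}. The graph obtained by trading weights for loops is the virtual graph of Amini and Caporaso \cite{AC}, and canonical uncontractions also underlie the collapses in \cite{CGP2}. What we add is the observation that these ingredients produce a section of the universal cover directly.

In genus zero, the theorem follows from Vogtmann's computation of the homotopy type of $\Delta_{0,n}$ \cite{Vogtmann}, which is quoted in \cite{ACP}. We prove it here for completeness and claim no novelty for it. The argument is a variant of those of Robinson and Whitehouse \cite{RW}, who collapse a contractible subcomplex, and of Robinson \cite[Section~5]{Robinson}, who obtains suspensions of a smaller tree space from stars of vertices.
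\end{remark}

\section{Structure of the moduli space}\label{sec:structure}

We first fix notation, following \cite[Sections~2 and~3.1]{CGP2}. A \emph{stable graph} is a finite connected graph $G$ with at least one edge, loops and parallel edges being allowed, together with weights $w\colon V(G)\to\mathbb{Z}_{\geq0}$ and a marking $m\colon\{1,\dots,n\}\to V(G)$. We require that $h^1(G)+\sum_v w(v)=g$, and that $\operatorname{val}(v)+|m^{-1}(v)|\geq3$ whenever $w(v)=0$. Isomorphisms preserve weights and markings.

If $G$ has more than one edge, contracting an edge $e$ gives a stable graph $G/e$ with edge set $E(G)\smallsetminus\{e\}$. When $e$ is not a loop, its endpoints are merged and their weights are added. When $e$ is a loop, it is deleted and the weight of its vertex goes up by one.

Let $\sigma(G)$ be the simplex with vertex set $E(G)$, whose barycentric coordinates are read as edge lengths. An isomorphism $H\to G$ induces a linear map $\sigma(H)\to\sigma(G)$, and a contraction induces a linear inclusion $\sigma(G/e)\to\sigma(G)$. We call these maps and their composites \emph{face maps}. Then
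\[
\Delta_{g,n}=\Big(\coprod_G\sigma(G)\Big)\Big/\sim,
\]
with the quotient topology, where $\sim$ is generated by $a\sim\varphi(a)$ for all face maps $\varphi$. We write $q_G\colon\sigma(G)\to\Delta_{g,n}$ for the natural map.

A face map sends the barycenter of each $d$-dimensional face to the barycenter of a $d$-dimensional face. The barycentric subdivisions of the $\sigma(G)$, with vertices ordered by $d$, therefore glue to an ordinary $\Delta$-complex structure on $\Delta_{g,n}$. In particular $\Delta_{g,n}$ is a CW-complex, so it has a universal cover whenever it is connected.

\section{How simplices lift to the universal cover}\label{sec:lifting}

Throughout this section, $g\geq1$. Let $x\in\Delta_{g,n}$ be the curve consisting of one loop, at a vertex of weight $g-1$ that carries all the markings. An edge is \emph{nonseparating} if deleting it leaves the graph connected. For $e\neq f$, the edge $e$ is nonseparating in $G/f$ if and only if it is nonseparating in $G$. In particular, face maps send nonseparating edges to nonseparating edges.

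\begin{lemma}\label{lem:fold}
Let $e$ be a nonseparating edge of a stable graph $G$. Then $q_G(e)=x$. If $f$ is another nonseparating edge, then $q_G$ maps the segment from $e$ to $f$ to a null-homotopic loop based at $x$.
\end{lemma}

\begin{proof}
Contracting every edge but $e$ leaves a single loop, so $q_G(e)=x$. Contracting every edge but $e$ and $f$ leaves either two loops at one vertex or two parallel edges between two vertices. In both cases, exchanging $e$ and $f$ while fixing the vertices is an automorphism. Hence the path $\gamma(t)=q_G((1-t)e+tf)$ satisfies $\gamma(t)=\gamma(1-t)$. It is thus a path followed by its own reverse.
\end{proof}

A tree has no nonseparating edges. The next construction provides some.

\begin{definition}
For a stable graph $G$, let $G^+$ be obtained by attaching $w(v)$ new loops at each vertex $v$ and setting all weights to zero.
\end{definition}

A vertex that receives a new loop has valence at least $3$, so $G^+$ is stable. Since $h^1(G^+)=g\geq1$, it has a nonseparating edge. Contracting the new loops recovers $G$, so $\sigma(G)$ is a face of $\sigma(G^+)$, and $q_G$ is the restriction of $q_{G^+}$.

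\begin{lemma}\label{lem:extend}
Every face map $\varphi\colon\sigma(H)\to\sigma(G)$ extends to a face map $\varphi^+\colon\sigma(H^+)\to\sigma(G^+)$.
\end{lemma}

\begin{proof}
It is enough to treat isomorphisms and single contractions. An isomorphism extends by matching the new loops at corresponding vertices in any way. Suppose $H=G/e$. If $e$ is not a loop, then $H^+\cong G^+/e$. If $e$ is a loop, then $H^+\cong G^+$, with one of the new loops of $H^+$ corresponding to $e$. Both isomorphisms are the identity on $E(H)$.
\end{proof}

We can now build the section. Recall that a map from a simplex to the base of a covering space has exactly one lift with a prescribed value over the image of a given point \cite[Propositions~1.33 and~1.34]{Hatcher}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $g\geq1$]
The images of the simplices $\sigma(G^+)$ cover $\Delta_{g,n}$ and all contain $x$, so $\Delta_{g,n}$ is path connected. Let $p\colon Y\to\Delta_{g,n}$ be the universal cover, and fix $y\in p^{-1}(x)$.

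For each $G$, choose a nonseparating edge of $G^+$, and let
\[
s_G\colon\sigma(G^+)\to Y
\]
be the lift of $q_{G^+}$ that sends this edge to $y$. Null-homotopic loops lift to closed loops, so by Lemma~\ref{lem:fold} the map $s_G$ sends \emph{every} nonseparating edge of $G^+$ to $y$.

Let $\varphi\colon\sigma(H)\to\sigma(G)$ be a face map, and extend it to $\varphi^+$ by Lemma~\ref{lem:extend}. Both $s_G\circ\varphi^+$ and $s_H$ are lifts of $q_{H^+}$ that send the nonseparating edges of $H^+$ to $y$, so they are equal. In particular, $s_G\circ\varphi=s_H$ on $\sigma(H)$. The restrictions $s_G|_{\sigma(G)}$ therefore descend to a continuous map $s\colon\Delta_{g,n}\to Y$ with $p\circ s=\mathrm{id}$. Thus the identity map of $\pi_1(\Delta_{g,n},x)$ factors through the trivial group $\pi_1(Y,y)$.
\end{proof}

\begin{remark}\label{rem:hassett}
For $g \geq 1$, the same proof applies to the subcomplex of $\Delta_{g,n}$ given by any nonempty class of stable graphs that is closed under isomorphism, contraction, and $G\mapsto G^+$. For example, let $n\geq 1$ and $a_1,\dots,a_n\in(0,1]$, and take the graphs with
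\[
2w(v)-2+\operatorname{val}(v)+\sum_{m(i)=v}a_i>0
\]
at every vertex $v$. The left side is the same for $G^+$ as for $G$. This recovers the theorem that tropical Hassett spaces of positive genus are simply connected \cite[Theorem~1.1]{KLSY}.
\end{remark}

\section{Moduli spaces of trees}\label{sec:trees}

In genus zero, stable graphs are trees with all weights zero, and the moduli space has a standard description as a simplicial complex. Call two sets \emph{compatible} if they are disjoint or one contains the other. For $k\geq3$, let $T_k$ be the complex whose vertices are the proper subsets of $\{1,\dots,k\}$ with at least two elements, and whose simplices are the pairwise compatible families. Then
\[
\Delta_{0,n}\cong T_{n-1}.
\]
Indeed, label each edge of a stable tree by the set of markings that it separates from the marking $n$. The labels are pairwise compatible, and by stability they are distinct vertices of $T_{n-1}$. Conversely, given a simplex $F$ of $T_{n-1}$, form a tree whose vertices are the members of $F$ and the set $\{1,\dots,n\}$. Join each member of $F$ to the smallest vertex properly containing it, and put each marking on the smallest vertex containing it. These constructions are mutually inverse up to unique isomorphism, and contracting an edge deletes its label.

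\begin{proposition}\label{prop:trees}
For $k\geq4$, the complex $T_k$ is homotopy equivalent to a wedge of $k-1$ copies of the unreduced suspension of $T_{k-1}$.
\end{proposition}

\begin{proof}
Let $K\subset T_k$ be the full subcomplex on all vertices other than the pairs $\{i,k\}$, for $1\leq i<k$. We claim that $K$ is contractible. The vertices not containing $k$ span a cone with apex $\{1,\dots,k-1\}$. Add the remaining vertices of $K$ one at a time, from largest to smallest. When $A$ is added, no proper subset of $A$ containing $k$ is yet present. So each neighbor of $A$ already present is disjoint from $A$, contains $A$, or is contained in $A\smallsetminus\{k\}$. All of these neighbors are compatible with $A\smallsetminus\{k\}$, which is itself one of them because $|A|\geq3$. The link of $A$ at this stage is therefore a cone, and adding $A$ does not change the homotopy type. Hence $K$ is contractible.

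No two of the pairs $\{i,k\}$ are compatible, so $T_k$ is obtained from $K$ by attaching a cone over the link $L_i\subset K$ of each pair. The vertices of $L_i$ are the vertices of $T_k$, other than $\{i,k\}$, that contain both or neither of $i$ and $k$. Deleting $k$ from each of them gives an isomorphism $L_i\cong T_{k-1}$. Since $K$ is contractible, $T_k$ is homotopy equivalent to $T_k/K$, and this quotient is the wedge of the suspensions of $L_1,\dots,L_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $g=0$]
The complex $T_3$ consists of three points, so it is a wedge of two $0$-spheres. By Proposition~\ref{prop:trees} and induction, $\Delta_{0,n}\cong T_{n-1}$ has the homotopy type of a wedge of $(n-2)!$ copies of $S^{n-4}$. Such a wedge is simply connected exactly when $n\geq6$.
\end{proof}

\end{document}
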